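# Polynomial Kernels for Pathwidth under Structural Parameterizations: A Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study preprocessing for the problem of deciding whether a graph $G$ has pathwidth at most $k$. The parameter is the size of a set $X$ whose removal puts $G$ in a fixed class $\mathcal G$. Bodlaender, Jansen, and Kratsch [SWAT'12] gave polynomial kernels when $G-X$ is a star forest or has components of constant size, and left open the case in which $G-X$ is a forest.

We settle this question and classify all minor-closed classes. Assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, a polynomial kernel exists if and only if $\mathcal G$ excludes some forest. In particular, Pathwidth has no polynomial kernel parameterized by a feedback vertex set, although Treewidth has one. Our kernel applies whenever $G-X$ has constant pathwidth, and it outputs a minor of the input. It builds on the method of Jansen and Pieterse, who treat modulator vertices as labels and preserve all obstructions that can be described by few labels. We show that two labels suffice for pathwidth, even when the part to be removed lies inside a long connected component.

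## 1 Introduction

If a graph is a few vertices away from being simple, how much of it matters for computing its pathwidth? Kernelization makes this question precise. A *polynomial kernel* is a polynomial-time algorithm that turns an instance into an equivalent one whose size is polynomial in a chosen parameter. A *polynomial compression* may also change the problem.

Computing pathwidth is NP-hard [1], and fixed-parameter tractable in the target width $k$ [2]. It has no polynomial kernel in $k$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [3, 10]. Guarantees for preprocessing must therefore refer to the structure of the input. For Treewidth, Bodlaender, Jansen, and Kratsch [5] obtained a kernel with $O(\ell^4)$ vertices, where $\ell$ is the size of a feedback vertex set. For Pathwidth, they obtained polynomial kernels in the vertex cover number and in the deletion distance to star forests or to components of constant size [4]. They left the feedback vertex set parameterization open.

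**Problem statement.** We consider the general form of that question.

> For which minor-closed classes $\mathcal G$ does Pathwidth have a polynomial kernel in the deletion distance to $\mathcal G$?

Such classifications are known for several deletion problems. Jansen and Pieterse [16] gave polynomial kernels for hitting connected minors, parameterized by a modulator to constant treedepth. Dichotomies followed for Vertex Cover [8], Feedback Vertex Set [9], and many minor-hitting problems [7]; see [14, 15] for recent developments. In these problems the cost of a solution is a sum over parts of the graph, whereas pathwidth is a maximum over an ordering. For Pathwidth, Gajarský et al. [13] handled treedepth modulators when the whole input is sparse. To our knowledge, the problem on general inputs was open even when $G-X$ is a disjoint union of paths.

> **Pathwidth parameterized by a $\mathcal G$-modulator**
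> **Input:** A graph $G$, an integer $k$, and $X\subseteq V(G)$ with $G-X\in\mathcal G$.
> **Parameter:** $|X|$.
> **Question:** Is $\mathrm{pw}(G)\le k$?

**Our results.** Our first theorem covers every class of bounded pathwidth.

**Theorem 1.** *For every constant $\eta$ there is a polynomial-time algorithm that, given $G$ and $X$ with $\mathrm{pw}(G-X)\le\eta$, outputs a minor $G'$ of $G$ with $\mathrm{pw}(G')=\mathrm{pw}(G)$ and $(|X|+2)^{O_\eta(1)}$ vertices. Moreover, $X\subseteq V(G')$, and $G'-X$ is a minor of $G-X$.*

The second theorem answers the feedback vertex set question negatively.

**Theorem 2.** *Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, Pathwidth has no polynomial compression parameterized by $k+|X|$, even when $G-X$ is a complete ternary tree.*

A minor-closed class either contains all forests or has bounded pathwidth [18]. Hence the two theorems leave no gap.

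**Corollary 3.** *Let $\mathcal G$ be minor-closed and assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. Pathwidth parameterized by a $\mathcal G$-modulator has a polynomial kernel if and only if some forest is not in $\mathcal G$.*

**Techniques.** We take the following idea from Jansen and Pieterse [16]. Label each part of $G-X$ by its neighbors in $X$. Suppose that whenever a part obstructs the extension of a solution, constantly many labels witness this. Then we can keep polynomially many parts for each possible witness and discard the others.

In a path decomposition, each label occupies an interval. A set of intervals has a common point exactly when the last to start meets the first to end, so two labels form a witness. This bounds the number of components of $G-X$.

In [16], one then deletes a vertex from each component and recurses on treedepth. That step is unavailable here, because deleting a few vertices from a long path leaves long paths. We must instead apply the witness argument within a component.

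A *chain* of length $N$ in a graph $H$ consists of disjoint vertex sets $S_0,I_1,S_1,\dots,I_N,S_N$. The *joints* $S_i$ have a common size $r\ge1$. The *cells* $D_i=S_{i-1}\cup I_i\cup S_i$ satisfy two conditions.

1. Each $H[D_i]$ is connected and contains $r$ disjoint $S_{i-1}$–$S_i$ paths.
2. Every edge within the chain lies in a cell, and only vertices of $S_0\cup S_N$ have neighbors outside the chain.

Concatenating the paths gives $r$ disjoint *rails*. For $p<q$, the *segment* $D[p,q]$ is $D_{p+1}\cup\dots\cup D_q$. Its *interior* is $D[p,q]\setminus(S_p\cup S_q)$. To *shortcut* the segment, delete its interior and, for each rail, join its vertices in $S_p$ and $S_q$ by an edge. This is a minor operation.

**Lemma 4 (Main lemma).** *For every $\eta$ there are a constant $c$ and a polynomial-time algorithm with the following behavior. It is given $G$ and $X$ with $\mathrm{pw}(G-X)\le\eta$, and a chain in $G-X$ of length at least $(|X|+2)^c$ with $r\le\eta+1$. It finds a segment of at least two cells whose shortcutting preserves $\mathrm{pw}(G)$.*

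We also use three classical tools: linked separations, as in Lagergren's bounds on obstructions [17]; uncrossing of separations; and the three-branch argument for the pathwidth of trees [11]. Splitting a modulator instance into well-behaved pieces follows the general plan of Fomin et al. [12].

**Organization.** Section 2 contains preliminaries, and Section 3 explains the main lemma. Section 4 derives Theorem 1. Appendix A proves the statements marked ★. Appendix B develops the theory of chains, Appendix C proves the main lemma, and Appendix D proves Theorem 2.

## 2 Preliminaries

Graphs are finite, simple, and undirected. We describe path decompositions as processes in time.

**Definition 5 (schedule).** A *state* of $G$ is a map $\varphi\colon V(G)\to\{0,1,2\}$ such that no edge joins a vertex of value $0$ to one of value $2$. The values are called *waiting*, *active*, and *done*. A vertex is *started* if it is not waiting. The *load* $|\varphi|$ is the number of active vertices.

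A *run* is a sequence of states in which each step raises one vertex by one or changes nothing. Its *width* is its maximum load. A *schedule* is a run from the all-waiting state to the all-done state.

The active sets of a schedule form a path decomposition, and every nice path decomposition gives a schedule. Thus the minimum width of a schedule is $\mathrm{pw}(G)+1$. To *reverse* a run, read it backwards and exchange the values $0$ and $2$.

**Observation 6.**

- (a) A path from a started vertex to a vertex that is not done contains an active vertex. A connected set without active vertices is entirely waiting or entirely done.
- (b) The pointwise minimum and maximum of two states are states, and $|\varphi\wedge\psi|+|\varphi\vee\psi|=|\varphi|+|\psi|$.
- (c) When the last vertex of a clique starts, the whole clique is active.

Fix a schedule and a set $X$ of *labels*. The labels of a set $C\subseteq V(G)\setminus X$ are its neighbors in $X$. The *lifetime* of a connected set $C$ consists of the times at which it has an active vertex. By Observation 6(a), this is an interval. We call $C$ *quiet* if no label in $X$ changes its value during this interval.

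**Lemma 7.** *In a schedule of width at most $K$, any $2|X|K+1$ disjoint connected subsets of $V(G)\setminus X$ include a quiet one. All labels of a quiet set are active throughout its lifetime.*

*Proof.* Exactly $2|X|$ steps change a label. At each of them, at most $K$ of the sets have an active vertex. This proves the first statement. By Observation 6(c), each label of a set is active at some time in its lifetime, which gives the second. ∎

**Definition 8 (sweep).** Let $L,R$ be disjoint nonempty vertex sets of a graph $J$. An *$(L,R)$-sweep* is a run that begins with $L$ active and everything else waiting, and ends with $R$ active and everything else done. Its minimum possible width is $\mathrm{sw}(J,L,R)$.

Reversal shows that $\mathrm{sw}(J,L,R)=\mathrm{sw}(J,R,L)$.

**Lemma 9 (★).** *Suppose $J-L$ and $J-R$ are connected and $|L|,|R|\le K$. Obtain $J^+$ by extending $L$ and $R$, with new vertices, to disjoint cliques of size $K$. Then $\mathrm{pw}(J^+)\le K-1$ if and only if $\mathrm{sw}(J,L,R)\le K$.*

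**Lemma 10 (★).** *Fix $\eta$. If $\mathrm{pw}(J)\le\eta$ and $|L|,|R|\le\eta+1$, then $\mathrm{sw}(J,L,R)\le3(\eta+1)$, and this value can be computed in polynomial time.*

We use Bodlaender's algorithm [2], which finds optimal path decompositions of graphs of constant pathwidth in linear time.

## 3 Overview of the main lemma

The bound on pathwidth in Lemma 4 leaves no slack: the deleted segment must be restored without using even one extra active vertex. We describe where the necessary room comes from.

We first merge cells until they all have the same sweep width $w$. Consider a schedule of the reduced graph. Any sufficiently long segment is at some moment being traversed from one side to the other, with at least $w$ active vertices. If the segment is quiet, we can rearrange this traversal and pause it with only $r$ active vertices. This frees $w-r$ units of load.

Next we mark segments for every pair of labels. This ensures that such a pause can be arranged at a time when the labels of the deleted segment are active.

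If the neighborhood of the deleted segment is being traversed at that time, we include the segment in the traversal. Otherwise we postpone, or by symmetry advance, a larger part of the chain to the pause. That part may have a complicated boundary. We handle it by taking the pointwise minimum of the desired state and a sweep. The sweep costs at most $w$, and the rails save $r$ by Observation 6(b). The additional load is therefore at most the $w-r$ that was freed.

Theorem 2 shows why constant pathwidth matters. In a ternary tree, one can choose freely among exponentially many branches which one to handle last. That choice can select an instance of an NP-hard problem.

## 4 Kernelization for Pathwidth

The kernel repeats a single reduction step.

**Lemma 11.** *For every $\eta$ there are a constant $c'$ and a polynomial-time algorithm with the following behavior. Given $G,X$ with $\mathrm{pw}(G-X)\le\eta$ and $|V(G)\setminus X|\ge(|X|+2)^{c'}$, it deletes a vertex set of $G-X$ or shortcuts a segment in $G-X$. The result has fewer vertices and the same pathwidth as $G$.*

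We first derive the theorem from this lemma.

*Proof of Theorem 1.* Apply Lemma 11 as long as possible. Each application keeps $X$ and replaces both $G$ and $G-X$ by minors, so the bound $\eta$ remains valid. After at most $|V(G)|$ applications, fewer than $(|X|+2)^{c'}$ vertices remain outside $X$. ∎

To obtain a kernel, we also replace $k$ by $\min\{k,|V(G')|\}$. The proof of Lemma 11 uses the following structural fact, proved in Appendix B.

**Lemma 12.** *For every $\eta$ there is a constant $c''$ such that the following holds for all $N\ge2$. Given a graph $H$ with $\mathrm{pw}(H)\le\eta$ and at least $N^{c''}$ vertices, one can find in polynomial time a set $Y$ of at most $\eta+1$ vertices, together with either $N$ components of $H-Y$ or a chain of length $N$ in $H-Y$ with $r\le\eta+1$.*

*Proof of Lemma 11.* Apply Lemma 12 to $G-X$, with $N$ a sufficiently large polynomial in $|X|+2$. Use $X'=X\cup Y$ as the set of labels, and put $\ell=|X'|$ and $K=\ell+\eta+1$. Every minor of $G$ has a schedule of width at most $K$.

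If we obtain a chain, apply Lemma 4 to $G$ and $X'$. Otherwise perform the following marking.

**Procedure 13.** For each $Z\subseteq X'$ with $|Z|\le2$, consider the components of $G-X'$ whose labels include $Z$. Mark $2\ell K+1$ of them with the largest pathwidth, or all of them if there are fewer.

At most $(\ell+1)^2(2\ell K+1)$ components are marked. By the choice of $N$, some component $C$ is unmarked. We delete it.

**Claim 14.** $\mathrm{pw}(G-C)=\mathrm{pw}(G)$.

*Proof.* Take an optimal schedule of $G-C$, of width $\kappa\le K$. Let $Z$ consist of the last label of $C$ to start and the first to finish, with $Z=\emptyset$ if $C$ has no labels. Since $C$ is unmarked, $2\ell K+1$ components were marked for $Z$, each of pathwidth at least $\mathrm{pw}(C)$. By Lemma 7, one of them, $C'$, is quiet.

At some time $\tau$, the load on $C'$ is at least $\mathrm{pw}(C')+1$. All labels of $C'$ are active at $\tau$. These include $Z$, so all labels of $C$ are active as well.

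Keep $C\cup C'$ waiting before $\tau$ and done after $\tau$. At $\tau$, insert an optimal schedule of $C'$ followed by one of $C$. This gives a schedule of $G$ of width at most $\kappa$. ⌟

This completes the proof of Lemma 11. ∎

## 5 Conclusion

Among minor-closed classes, bounded pathwidth is exactly the condition under which a modulator allows a polynomial kernel for Pathwidth, assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. Theorem 1 also has a combinatorial consequence. A minor-minimal graph of any given pathwidth has size polynomial in its deletion distance to pathwidth $\eta$.

The degree of our kernel grows with $\eta$, and we do not know whether this is necessary. Our lower bound also leaves open a polynomial Turing kernel for the feedback vertex set parameterization.

## A Omitted proofs from Section 2

*Proof of Lemma 9.* Let $Z_L,Z_R$ be the two cliques. Given a sweep, start $Z_L$, finish its new vertices, and follow the sweep. Then start the new vertices of $Z_R$ and finish $Z_R$. Edges added within $L$ or $R$ cause no conflict, since during a sweep no vertex of $L$ is waiting and no vertex of $R$ is done.

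Conversely, take a schedule of $J^+$ of width at most $K$. At some time its active set is exactly $Z_L$. The connected graph $J^+-Z_L$ is then entirely waiting or entirely done. After reversal if necessary, it is waiting. At a later time the active set is exactly $Z_R$. The connected graph $J^+-Z_R$ contains started vertices, so it is done. Between these two times, the restriction to $J$ is a sweep. ∎

*Proof of Lemma 10.* Keeping $L\cup R$ active during an optimal schedule of the remaining vertices gives the upper bound.

Add a vertex $u$ adjacent to all of $J$. We claim that this raises the sweep width by exactly one. It raises it by at most one, because $u$ can be kept active throughout. Conversely, no vertex of $J$ finishes before $u$ starts, and none starts after $u$ finishes. Hence the load on $J$ attains its maximum while $u$ is active.

The new graph satisfies the connectivity assumptions of Lemma 9. Its sweep width can therefore be found by testing pathwidth for constantly many constant values. ∎

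## B Framework for chains

### B.1 Finding a chain

**Lemma 15.** *Assign a value to every interval $[i,j]$ with $0\le i<j\le N^h$. Suppose the values are monotone under inclusion and lie in a poset whose strictly increasing sequences have at most $h$ elements. Then there are $i_0<\dots<i_N$ such that every $[i_{a-1},i_a]$ has the same value as $[i_0,i_N]$.*

*Proof.* Cut the interval into $N$ equal parts. If a part has a smaller value, repeat inside that part. This can happen at most $h-1$ times. ∎

*Proof of Lemma 12.* Call an increasing sequence of states of $H$ *spread* if, between any two consecutive states, some vertex goes from waiting to done. Take a schedule of width at most $\eta+1$, and record a state whenever $\eta+2$ further vertices have finished. This gives a spread sequence with at least $\lfloor |V(H)|/(\eta+2)\rfloor$ states.

For states $\theta\le\theta'$, let $H(\theta,\theta')$ be the subgraph induced by $\{v:\theta(v)\le1\le\theta'(v)\}$. Put $m=N^{(\eta+1)^2+1}$, and choose $c''$ so that our sequence has at least $(m+1)^{\eta+2}$ states.

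(**Finding disjoint paths**) Suppose the current spread sequence has loads at most $s$. Divide it into groups of $m+1$ consecutive states. Consider a group $\theta_0,\dots,\theta_m$, and let $A_i$ be the active set of $\theta_i$. If $H(\theta_0,\theta_m)$ contains $s$ disjoint $A_0$–$A_m$ paths, keep this group and stop.

Otherwise Menger's theorem gives an $A_0$–$A_m$ separator $C$ in this graph with $|C|<s$. Define $\theta$ as follows:

- The vertices of $C$ are active.
- A vertex is done if it is done in $\theta_0$, or reachable from $A_0\setminus C$ in $H(\theta_0,\theta_m)-C$.
- All other vertices are waiting.

The reachable vertices avoid $A_m$, so they are done in $\theta_m$. It follows that $\theta_0\le\theta\le\theta_m$ and that every neighbor of a done vertex is started. Thus $\theta$ is a state.

If no group is kept, these new states form a spread sequence with loads at most $s-1$, and we repeat. The process stops at the latest when $s=0$.

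We now have $\theta_0,\dots,\theta_m$ and $s\le\eta+1$ disjoint paths. By Observation 6(a), each $\theta_i$ has exactly one active vertex on each path and no other active vertex. The part of a path before its active vertex is done, and the part after it is waiting. So the active vertex only moves forward along the path.

(**Making the cells connected**) For $i<j$, say that a path *moves* in $[i,j]$ if its active vertices in $\theta_i$ and $\theta_j$ differ. The *type* of $[i,j]$ is a graph on the moving paths. Two of them are adjacent if their subpaths between these active vertices lie in the same component of $H(\theta_i,\theta_j)-(A_i\cap A_j)$.

Types are monotone under inclusion, and an increasing sequence of types has at most $s^2+1$ elements. Apply Lemma 15, and rename the selected states $\theta_0,\dots,\theta_N$. Let $Y=A_0\cap A_N$. Every path either stays at a vertex of $Y$ or moves in every step.

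If no path moves, all these states have active set $Y$. Each step then turns a whole component of $H-Y$ from waiting to done, so $H-Y$ has at least $N$ components.

Otherwise choose a connected component of the common type, consisting of $r$ paths. Let $S_i$ be their active vertices in $\theta_i$. Let $D_i$ be the vertex set of the component of $H(\theta_{i-1},\theta_i)-Y$ that contains their subpaths, and put $I_i=D_i\setminus(S_{i-1}\cup S_i)$. The component $D_i$ avoids the other paths. Hence every vertex of $I_i$ goes from waiting to done in step $i$, and the sets $S_i,I_i$ are pairwise disjoint. Condition 1 of a chain holds by construction.

For condition 2, let $uv$ be an edge of $H-Y$.

- If $u\in I_i$, then $\theta_{i-1}(v)\le1\le\theta_i(v)$, so $v\in D_i$.
- If $u\in S_i$ with $0<i<N$, then $u$ is waiting in $\theta_{i-1}$ and done in $\theta_{i+1}$. Thus $\theta_{i-1}(v)\le1\le\theta_{i+1}(v)$, and $v\in D_i\cup D_{i+1}$.
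- No edge joins $S_0$ to $S_N$, since in $\theta_1$ the former is done and the latter is waiting.

All steps take polynomial time. ∎

### B.2 Sweeping a chain

Write $w_i=\mathrm{sw}(H[D_i],S_{i-1},S_i)$.

**Lemma 16.** *Let $D_i\subseteq D[p,q]$. Consider a run on $D[p,q]$ in which $S_p$ is always started and no vertex of $S_q$ is ever done. Suppose that on $D_i$ its first state is at most the first state of an $(S_{i-1},S_i)$-sweep, and its last state is at least the last state of such a sweep. Then the run has width at least $w_i$.*

*Proof.* Restrict every state to $D_i$. Make the waiting vertices of $S_{i-1}$ and the done vertices of $S_i$ active. This gives a sweep of $D_i$.

For each vertex made active, follow its rail outwards to $S_p$ or $S_q$. By Observation 6(a), this subpath has an active vertex outside $D_i$. These subpaths are disjoint, so the load has not increased. ∎

Sweeps of consecutive cells can be concatenated. Together with Lemma 16, this shows that the sweep width of a segment is the maximum sweep width of its cells.

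## C Main lemma

*Proof of Lemma 4.* Put $\ell=|X|$, $K=\ell+\eta+1$, and $M=2\ell K+4$.

By Lemma 10, the cell widths can be computed and take at most $3(\eta+1)$ values. Apply Lemma 15 to the maximum cell width of a segment, and merge each resulting segment into one cell. We obtain a chain in which every cell, and hence every segment, has the same sweep width $w$. By choosing $c$, we can make its length exceed any desired polynomial in $\ell+2$.

A segment is *long* if it has at least $10K$ cells. A *$Z$-segment* is a long segment whose labels include $Z$. Segments are disjoint exactly when their intervals of joint indices are disjoint.

**Choosing the segment.** We mark joints in two rounds.

First consider each $Z\subseteq X$ with $|Z|\le2$. If the chain does not contain $M$ disjoint $Z$-segments, then the greedy algorithm for intervals finds fewer than $M$ joints meeting all $Z$-segments. Mark them. Let $\Omega_1$ be a longest segment with no marked joint.

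Next, for each $x\in X$, greedily choose up to $M$ disjoint $\{x\}$-segments in $\Omega_1$, always taking the earliest possible right end. Mark their right ends. Do the same from the other side, marking left ends. Let $\Omega_2\subseteq\Omega_1$ be a longest segment with no marked joint.

The rounds mark at most $M(\ell+1)^2$ and $2M\ell$ joints, respectively. For sufficiently large $c$, the segment $\Omega_2$ therefore has at least $M(10K+1)$ joints. The following properties hold.

- **(P1)** For all labels $y,z$ of $\Omega_1$, the chain contains $M$ disjoint $\{y,z\}$-segments.
- **(P2)** For every label $x$ of $\Omega_2$, the segment $\Omega_1$ contains $M$ disjoint $\{x\}$-segments on each side of $\Omega_2$.
- **(P3)** The segment $\Omega_2$ contains $M$ disjoint long segments.

If (P1) failed, $\Omega_1$ would contain a marked joint. For (P2), suppose fewer than $M$ greedy segments end before $\Omega_2$. Then $\Omega_2$ is a candidate for the next one, which must therefore end within $\Omega_2$. This contradicts the absence of marked joints. The other side is symmetric. Property (P3) follows from the length of $\Omega_2$.

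Shortcut any two consecutive cells of $\Omega_2$, and call the resulting graph $G'$. Since $G'$ is a minor of $G$, it suffices to prove $\mathrm{pw}(G)\le\mathrm{pw}(G')$.

Fix an optimal schedule $(\varphi_t)$ of $G'$, of width $\kappa\le K$. Rails in $G'$ use the new edges. Labels of segments are always taken in $G$. A segment is *intact* if it is disjoint from the two chosen cells. At most three members of a disjoint family of segments fail to be intact. By Lemma 7, each family in (P1)–(P3) thus contains a quiet intact segment.

**Finding room.** A *crossing* of an intact segment $B$ is a triple $(\tau,a,b)$ such that $S_a,S_b$ are joints of $B$ and, at time $\tau$:

- $S_a$ is done and $S_b$ is waiting;
- the segment between these joints, including both, has load at least $w$.

Either $a<b$ or $a>b$ is allowed. The time $\tau$ lies in the lifetime of $B$.

**Claim 17.** *Every long intact segment has a crossing.*

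*Proof.* Each vertex belongs to at most two cells, so each time belongs to at most $2K$ cell lifetimes. Interval graphs are perfect. Hence among $10K$ cells there are five with pairwise disjoint lifetimes. By the Erdős–Szekeres theorem, three of these occur in time in their order along the chain or in the opposite order.

From just before until just after the lifetime of the middle cell, the earliest cell is done and the latest is waiting. Choose $S_a$ in the earliest cell and $S_b$ in the latest. Lemma 16, applied in the appropriate direction, gives a time with the required load. ⌟

**Claim 18.** *Let $(\tau,a,b)$ be a crossing, and let $D[p,q]$ contain both its joints. Suppose all labels of $D[p,q]$ are active at $\tau$.*

1. *If $D[p,q]$ contains the two chosen cells, then $G$ has a schedule of width at most $\kappa$.*
2. *If $\{p,q\}=\{a,b\}$, then $G'$ has a schedule of width at most $\kappa$ through the following state $\varphi^\circ$. The joint $S_a$ is active, the rest of $D[p,q]$ is waiting, and all other values agree with $\varphi_\tau$. Moreover, $|\varphi^\circ|\le\kappa-w+r$.*

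*Proof.* By symmetry of the chain, assume $a<b$. We construct a schedule of $G$ in case 1 and of $G'$ in case 2. Outside $D[p,q]$ it follows $(\varphi_t)$, with a pause at $\tau$.

For $t\le\tau$, keep the interior waiting and use $\min\{\varphi_t,1\}$ on $S_p\cup S_q$. These are states, since no label of the segment is done. Consider a boundary vertex that was lowered from done to active. Its rail leads to the waiting joint $S_b$, so $\varphi_t$ has an active interior vertex on that subpath. Distinct boundary vertices give distinct such vertices, all of which are now waiting. The load therefore does not increase.

For $t\ge\tau$, keep the interior done and use $\max\{\varphi_t,1\}$ on $S_p\cup S_q$. The same argument applies, using the done joint $S_a$.

It remains to connect the two states at $\tau$. Let $E$ consist of the vertices of $S_p$ that are not done in $\varphi_\tau$ and the vertices of $S_q$ that are started in $\varphi_\tau$. Start the waiting vertices of $S_p$. Follow a width-$w$ sweep of $D[p,q]$, keeping $E$ active throughout. Finally, finish the vertices of $S_q$ that are done in $\varphi_\tau$.

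A boundary vertex is waiting or done during this process only if it has that value in $\varphi_\tau$. All labels of the segment are active. Thus edges leaving the segment cause no conflict.

The load on the segment is at most $w+|E|$. For each vertex of $E$, its rail to $S_a$ or $S_b$, respectively, contains an active vertex of $\varphi_\tau$ outside $D[a,b]$. These vertices are distinct. So $\varphi_\tau$ already has load at least $w+|E|$ on $D[p,q]$, and the new width is at most $\kappa$.

In case 2, $E$ is empty and the sweep begins in $\varphi^\circ$. Its load on the segment is $r$, in place of at least $w$. ⌟

**Restoring the segment.** By (P3), choose a quiet intact long segment $V\subseteq\Omega_2$. If all labels of $\Omega_2$ are active during its lifetime, apply Claim 18(1) to a crossing of $V$ and to $\Omega_2$. This finishes the proof in that case.

Otherwise, after reversing the schedule if necessary, some label of $\Omega_2$ is waiting throughout the lifetime of $V$. Let $x$ be the last label of $\Omega_2$ to start. Then $x$ is waiting throughout that lifetime as well.

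**Claim 19.** *The graph $G'$ has a schedule $(\psi_t)$ of width at most $\kappa$, with a time $\rho$ at which:*

- *the load is at most $\kappa-w+r$;*
- *all labels of $\Omega_2$ are active, and no label of $\Omega_1$ is done;*
- *$V$ is done;*
- *two joints $S_p,S_q$ of $\Omega_1$, one on each side of $\Omega_2$, are waiting.*

*Proof.* By (P2), choose quiet intact $\{x\}$-segments $U,U'\subseteq\Omega_1$ on the two sides of $\Omega_2$. Let $y$ be the last label of $\Omega_1$ to start, and let $z$ be the first to finish. By (P1), choose a quiet intact $\{y,z\}$-segment $U^*$.

Take a crossing of each of $U,U',U^*$. Let the earliest occur at time $\tau$, in the segment $B$. In all three cases, $x$ has started by $\tau$. No label of $\Omega_1$ is done at $\tau$, because $z$ is still active at the crossing of $U^*$. Consequently, all labels of $\Omega_2$ are active.

Both $U$ and $U'$ have a waiting joint at their own crossing, and hence also at $\tau$. The lifetime of $V$ ends before $x$ starts, so $V$ is done at $\tau$. Moreover, $V$ is disjoint from $B$, since $x$ is started throughout the lifetime of the quiet segment $B$.

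Apply Claim 18(2) to the crossing of $B$. Passing from $\varphi_\tau$ to $\varphi^\circ$ only lowers values within $B$. It therefore preserves all the listed properties and gives the required load. ⌟

We now build a schedule of $G$ in three parts. Write $D=D[p,q]$ for the segment between the joints of Claim 19.

(**Before $\rho$**) For $t\le\rho$, let $\psi_t^-$ be waiting on $D$ and agree with $\psi_t$ elsewhere. The end joints of $D$ are already waiting in $\psi_t$, and no label of $D$ is done. Hence $\psi_t^-$ is a state of $G$ of load at most $\kappa$.

(**After $\rho$**) For $t\ge\rho$, obtain $\psi_t^+$ by making the interior of $\Omega_2$ done and using $\max\{\psi_t,1\}$ on its end joints. This is a state of $G$, because all labels of $\Omega_2$ have started.

Each newly active boundary vertex is joined by its rail to an inner joint of $V$, which is done. This subpath contains an active vertex of $\psi_t$ in the interior of $\Omega_2$, and that vertex is now done. The subpaths for different boundary vertices give different active vertices. Therefore $|\psi_t^+|\le|\psi_t|$.

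(**Connecting the two parts**) Let $(\sigma_j)$ be a width-$w$ sweep of $G[D]$ from $S_p$ to $S_q$. Let $\alpha$ be the restriction of $\psi_\rho^+$ to $D$. Use the states $\alpha\wedge\sigma_j$ on $D$, keeping the values of $\psi_\rho$ elsewhere. Since $\alpha$ is waiting on $S_p\cup S_q$, this sequence leads from $\psi_\rho^-$ to $\psi_\rho^+$.

Edges within $D$ are valid by Observation 6(b). The end joints remain waiting, so their edges to the rest of $G-X$ are valid. No label of $D$ is done, and a vertex of $D$ is done only if it is done in $\alpha$. Edges to labels are therefore valid too.

In $\alpha\vee\sigma_j$, the joint $S_p$ is started and no vertex of $S_q$ is done. Each rail thus contains an active vertex, and
$$
|\alpha\wedge\sigma_j|=|\alpha|+|\sigma_j|-|\alpha\vee\sigma_j|\le|\alpha|+w-r.
$$
The total load is at most $|\psi_\rho^+|+w-r\le\kappa$. The three parts form a schedule of $G$ of width at most $\kappa$, as required. ∎

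## D Kernelization lower bound

We use the cross-composition theorem [6] in the following form. Suppose $t$ instances of an NP-hard problem, all from one class of a polynomial equivalence relation, can be combined in polynomial time into one parameterized instance expressing their OR. Suppose also that its parameter is polynomial in $\log t$ and the maximum input size. Then the target problem has no polynomial compression unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

Let $T$ be the complete ternary tree with $d\ge3$ levels, with its leaves on level $1$. At every node on level at least $3$, designate two children as *main* children. Exactly $t=2^{d-2}$ nodes on level $2$ are reachable from the root through main children. Each forms a claw with its three leaves. Call these claws $C_1,\dots,C_t$.

**Proposition 20.**

1. *A run on $T$ that begins with all vertices waiting and starts all vertices of all these claws has width at least $d$.*
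2. *For every $j$, the tree has a schedule of width at most $d$ with an initial part of width at most $d-1$. At the end of that part, the load is $d-2$, the claw $C_j$ is waiting, and all the other claws are done.*

*Proof.* For (1), call a node *reached* if it is a started leaf or has at least two reached children. The root is eventually reached. We show by induction that, by the time a level-$h$ node is reached, its subtree $T'$ has had load at least $h$. This is clear for $h=1$.

For $h>1$, two child subtrees $A,B$ have had load at least $h-1$, at times $\tau_A\le\tau_B$. Suppose the load on $T'$ never exceeds $h-1$ up to $\tau_B$. By Observation 6(a), the connected set $T'-A$ is waiting at $\tau_A$, and $T'-B$ is done at $\tau_B$.

The third child subtree $U$ is therefore processed entirely between these times. By induction, it has load at least $h-1$ at an intermediate time. At that time, $T'-U$ has no active vertex. It nevertheless contains a started vertex of $A$ and a vertex of $B$ that is not done. This contradicts Observation 6(a).

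For (2), a depth-first traversal processes a subtree with $h$ levels using load $h$, keeping its root active throughout. Let $v_d,\dots,v_2$ be the path from the root to the center of $C_j$. For $h=d,\dots,3$, do the following with $v_d,\dots,v_{h+1}$ active:

- Traverse the subtree of the main child of $v_h$ other than $v_{h-1}$, leaving that child active.
- Start $v_h$, and then finish that child.

The load is at most $(d-h)+\max\{h-1,2\}=d-1$. At the end, exactly $v_d,\dots,v_3$ are active, and all claws except $C_j$ are done.

Now traverse $C_j$. For $h=3,\dots,d$, traverse the remaining child subtree of $v_h$ and then finish $v_h$. This uses load at most $d$. ∎

*Proof of Theorem 2.* We compose instances $G_1,\dots,G_t$ of Multicolored Clique. We may assume they have the same vertex set $W=W_1\cup\dots\cup W_c$, with $c\ge2$ classes of equal size. The question is whether there is a clique with one vertex in each class. By duplicating instances, assume $t=2^{d-2}\ge|W|$.

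Construct a graph $J$ from $T$ and the following new vertices.

- A set $P=\{p_v:v\in W\}$. For $v\in W_a$, put $P_v=\{p_v\}\cup\{p_u:u\in W_1\cup\dots\cup W_{a-1}\}$.
- For each $v\in W$, a set $O_v$ of size $|P|+d-1-|P_v|$. Put $Q_v=O_v\cup P_v$.
- A set $\Lambda$ containing a vertex $x_{uv}$ for every pair $u,v$ from different classes.
- A set $R=\{s_{ab}:1\le a<b\le c\}$, a vertex $z$, and a set $F$ of size $|P|$.

Put $L=F\cup\Lambda\cup\{z\}$, and add these edges.

1. Make $P$ and each $Q_v$ a clique. Join $P$ completely to $V(T)\cup L\cup R$.
2. Join $F$ completely to $T$, and join $z$ to all of $R$.
3. For $u\in W_a$ and $v\in W_b$ with $a<b$, join $x_{uv}$ to $s_{ab}$ and to all of $O_u\cup O_v$.
4. Join $x_{uv}$ to all of $C_j$ whenever $uv\notin E(G_j)$.

Set $K=|L|+|P|+d-1$, so that $|L|+|Q_v|=K$ for every $v$. Both $J-L$ and $J-R$ are connected, and $|L|,|R|\le K$. Output the graph $J^+$ of Lemma 9, with $k=K-1$ and $X=V(J^+)\setminus V(T)$.

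The tree has $O(3^d)=t^{O(1)}$ vertices, so the construction takes polynomial time. Also, $k+|X|$ is polynomial in $|W|+\log t$. It remains to prove that $\mathrm{sw}(J,L,R)\le K$ exactly when some $G_j$ has a multicolored clique.

**Claim 21.** *If $G_j$ has a multicolored clique, then $\mathrm{sw}(J,L,R)\le K$.*

*Proof.* Let its vertices be $u_a\in W_a$ for $1\le a\le c$. Begin with $L$ active and proceed as follows.

1. For $a=1,\dots,c$, start the waiting vertices of $Q_{u_a}$ and then finish $O_{u_a}$. The active set is contained in $L\cup Q_{u_a}$, so the load is at most $K$.
2. Start the rest of $P$. The load is now $K-d+1$. Perform the initial part of the tree schedule in Proposition 20(2). The load stays at most $K$ and ends at $K-1$.
3. For each $a<b$, start $s_{ab}$ and then finish $x_{u_au_b}$. This is allowed because $u_au_b\in E(G_j)$, all claws other than $C_j$ are done, and $P$, $O_{u_a}$, and $O_{u_b}$ have started. The load stays at most $K$.
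4. Finish $z$. The load outside $T$ drops to $K-d$, so we can complete the tree schedule.
5. Finish $F$, leaving load $|\Lambda|+|P|$. Start and finish the remaining sets $O_v$, one set at a time. Since $|O_v|\le|P|+d-2$ and $|F|=|P|$, the load stays below $K$.
6. Finish $P$ and the rest of $\Lambda$. Exactly $R$ remains active. ⌟

**Claim 22.** *If no $G_j$ has a multicolored clique, then $\mathrm{sw}(J,L,R)>K$.*

*Proof.* Suppose there is a sweep of width at most $K$. Let $\tau^*$ be the first time at which all claws have started entirely, and let $C_j$ contain the vertex started at $\tau^*$. We consider only times up to $\tau^*$.

No vertex of $F\cup P$ is done at these times, because it is adjacent to that last vertex. For the same reason, $x_{uv}$ can be done only if $uv\in E(G_j)$.

Call $v$ *selected* once all of $Q_v$ has started. If $x_{uv}$ is done, then both $u$ and $v$ are selected. We first prove:
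$$
\text{If each class has at most one selected vertex, the load on }L\cup R\text{ is at least }|L|. \tag{1}
$$

For $a<b$, let $\Lambda_{ab}$ contain the vertices $x_{uv}$ with $u\in W_a$ and $v\in W_b$. At most one vertex of $\Lambda_{ab}$ is done. If one is, then $s_{ab}$ is active, since vertices of $R$ never finish in a sweep. Thus $\Lambda_{ab}\cup\{s_{ab}\}$ has load at least $|\Lambda_{ab}|$.

Some $\Lambda_{ab}$ has no done vertex, as otherwise the selected vertices would form a multicolored clique in $G_j$. If $z$ is done, then $s_{ab}$ is active and this group contributes one additional unit. Otherwise $z$ itself is active. Together with the active set $F$, this proves (1).

Suppose two vertices $u,v$ of one class become selected, and consider the first time this happens. We may assume $v$ becomes selected in that step. By Observation 6(c), all of $Q_v$ is active. The vertex $p_u\notin Q_v$ is active too. The step does not change $L\cup R$, so (1), applied just before it, gives total load at least
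$$
|L|+|Q_v|+1=K+1.
$$
This is impossible. Hence the load on $L\cup R$ is at least $|L|$ at all times up to $\tau^*$.

Finally, we find a time at which $V(T)\cup P$ has load at least $|P|+d$. If no tree vertex is done at $\tau^*$, all $4t\ge|P|+d$ claw vertices are active then.

Otherwise, let $\tau_1$ be the last time with no done tree vertex. All of $P$ is active from $\tau_1$ through $\tau^*$, and the load on $T$ is nondecreasing up to $\tau_1$. By Proposition 20(1), the load on $T$ is therefore at least $d$ at some time between $\tau_1$ and $\tau^*$.

In either case, the total load reaches $|L|+|P|+d=K+1$, a contradiction. ⌟

By Lemma 9 and Claims 21 and 22, the output has pathwidth at most $k$ exactly when one of the input instances is positive. The cross-composition theorem proves Theorem 2. ∎
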